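\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \ep{\epsilon}
\def \cO{{\cal O}}
\def \C{\mathbb{C}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Nonlinear U-spin relations among observables}
\centerline{\bf as accurate as the best amplitude sum rules}
\bigskip
\begin{quote}
A nonlinear relation for $D^0\to V^+P^-$ is known to hold up to fourth order
U-spin breaking. We show that its leading term is a product of two second order
quantities, and we construct relations whose high order does not arise in this way.
For any system of U-spin multiplets that includes a doublet, we classify all smooth
relations among observables at all orders, provided that each mode has enough
interfering amplitudes. We find the exact condition under which observables reach
the order of the best amplitude sum rule. Closed forms are given for every order
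from the third on. They include third order relations for $D^+_{(s)}\to P^+P^+P^-$
and for $\Lambda_c^+,\Xi_c^+$ decays, and fourth order relations for $B$ decays.
In these systems no sum rule linear in rates and interference terms is as accurate.
\end{quote}
\bigskip

Relations among charm decay amplitudes based on U-spin date back to
1975~\cite{KTWZ}. Since the breaking parameter $\ep\propto m_s-m_d$ is not very
small, much effort has gone into relations whose corrections start at a higher power
of $\ep$. We say that a relation has order $s$ if it holds up to $\cO(\ep^s)$.
Second order relations for two-body $D$ decays were found in Ref.~\cite{second}.
Recently a second order rate sum rule was established for every U-spin system of
charm decays~\cite{master}, and second order rules for the decay parameters of
charmed baryons were given in Ref.~\cite{WW}.

For complex amplitudes the sum rules are known at all orders~\cite{GGS}; see
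also~\cite{Hassan}. The best one has order $J$, the sum of the U-spins of the hadrons
and of the Hamiltonian. These rules involve relative phases between different decay
modes, which cannot be measured. Ref.~\cite{FlaSR} turns some of them into rules
linear in squared amplitudes, and leaves the completeness of the result open.

Nonlinear relations were proposed by Gronau for $D^0\to P^+P^-$~\cite{G1} and for
$D^0\to V^+P^-$~\cite{G2}. Let $A'_1,\dots,A'_4$ be the magnitudes of the amplitudes
for $\rho^+K^-$, $K^{*+}\pi^-$, $\rho^+\pi^-$ and $K^{*+}K^-$, with
Cabibbo-Kobayashi-Maskawa (CKM) factors removed, and put
\beq
R_1=\frac{A'_2}{A'_1}\,,\quad R_2=\frac{A'_4}{A'_3}\,,\quad
R_3=\frac{A'_3+A'_4}{A'_1+A'_2}\,,\quad R_4=\sqrt{\frac{A'_3A'_4}{A'_1A'_2}}\,.
\eeq
The relation of Ref.~\cite{G2} is
\beq\label{DR}
\Delta R'\equiv R_3-R_4+\tfrac18\left[(\sqrt{2R_1-1}-1)^2-(\sqrt{2R_2-1}-1)^2\right]
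=\cO(\ep^4)\,.
\eeq
To see what it tests, define $x=(R_1-1)/(R_1+1)$ and $y=(R_2-1)/(R_2+1)$, which are
of first order, and $\zeta=R_3-1$, which is of second order. For any four positive
numbers $R_4=R_3\sqrt{(1-y^2)/(1-x^2)}$. Also
$(\sqrt{2R_1-1}-1)^2=4x^2+8x^4+\cO(x^5)$, and similarly for $R_2$. Hence
\beq\label{fact}
\Delta R'=\tfrac18\,(y^2-x^2)\,(4\zeta-5x^2-7y^2)+\cO(\ep^5)\,.
\eeq
The central values of Ref.~\cite{G2} correspond to $x=-0.015$, $y=-0.031$ and
$\zeta=0.061$, and Eq.~(\ref{fact}) reproduces the value $0.2\times10^{-4}$ obtained
there. Doubling both $A'_3$ and $A'_4$ would raise it only to $4\times10^{-4}$. The
reason is that the gradient of $\Delta R'$ vanishes in the symmetry limit.

We call a relation {\it regular} if this gradient does not vanish. A regular relation
of order $s$ can be solved for one measured quantity, which it then predicts with an
error $\cO(\ep^s)$. Our purpose is to determine how high the order of a regular
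relation can be, and to construct the relations that attain it.

Consider irreducible multiplets of U-spin $u_a$, one for each hadron and one for the
Hamiltonian, all crossed to the final state. In charm decays we neglect
$V_{cb}^*V_{ub}$, so that the Hamiltonian is a triplet. Label the members of a
multiplet by $k_a=u_a-U_{a3}=0,\dots,2u_a$. The $N$ decay modes are the lists $k$ with
$\sum_ak_a=J\equiv\sum_au_a$. The real space of dimension $N$ that they span splits
into subspaces $V_j$ of total U-spin $j=0,\dots,J$ and of dimension $d_j$. The number
of reduced amplitudes in the symmetry limit is $d_0\ge1$.

Suppose that each mode has $h$ amplitudes whose relative phases are measured. These
may be partial waves, helicity amplitudes, or values at $h$ points of a Dalitz plot.
We collect them in a vector $A_k\in\C^h$, with the CKM factor removed and a factor
$\prod_a\binom{2u_a}{k_a}^{1/2}$ included. An {\it observable} is a smooth real
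function of $A$ that is invariant under all rephasings $A_k\to e^{i\theta_k}A_k$.

Our only dynamical assumption is the usual expansion in a triplet
spurion~\cite{GGS,G1}. A smooth family $A(\ep)$ is {\it allowed} if its coefficient
of $\ep^s$ has components only in $V_s,V_{s-2},\dots$. A relation of order $s$ is an
observable that is $\cO(\ep^s)$ for all allowed families starting near a given
symmetric point $A(0)$. We take this point to be generic, in the sense that the
$A_k(0)$ span a real subspace of $\C^h$ of the largest possible dimension,
$\min(2h,d_0)$. Our general result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let at least one multiplet be a doublet.

(i) If $2h\ge d_0$, the space of measured quantities has local coordinates of which
$2hd_0-1$ have weight zero and
\beq\label{nu}
\nu_j=2h\,d_j-d_{J-j}
\eeq
have weight $j$, for $j=1,\dots,J$. A coordinate of weight $j$ is a regular relation
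of order $j$. An observable is a relation of order $s$ if and only if its Taylor
series in the coordinates of positive weight has no monomial of total weight less
than $s$.

(ii) No regular relation has order higher than $J$. One of order $J$ exists if and
only if $2h>d_0$.

(iii) If $d_0\ge2$, no nonzero relation of order $J$ is linear in the matrices
$A_kA_k^\dagger$.}
\medskip

Thus for $2h>d_0$ the unmeasurable phases can be eliminated without losing an order.
Table~\ref{tab:nu} gives the counting for the systems discussed here. For
$D^0\to V^+P^-$ the three relations are $x$, $y$ and $\zeta$, and second order cannot
be exceeded by any regular relation.

\begin{table}[t]
\caption{Numbers $\nu_j$ of independent regular relations of order $j$.\label{tab:nu}}
\begin{center}
\begin{tabular}{ccccc}\hline\hline
System & $u_a$ & $h$ & $d_0,\dots,d_J$ & $\nu_1,\dots,\nu_J$\\ \hline
$D^0\to V^+P^-$ & $\frac12,\frac12,1$ & 1 & $1,2,1$ & $2,1$\\
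Table~\ref{tab:modes} & $\frac12,\frac12,1,1$ & 2 & $2,4,3,1$ & $13,8,2$\\
Eq.~(\ref{Bmodes}) & $\frac12,\frac12,\frac32,\frac32$ & 2 & $2,4,4,3,1$ & $13,12,8,2$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

We first put the amplitude sum rules of Ref.~\cite{GGS} in a form suited to nonlinear
operations. Let $P_q$ be the space of functions of the mode given by real polynomials
in $k$ of degree at most $q$, with $P_{-1}=0$, and write
$\langle p,A\rangle=\sum_kp(k)A_k$. A family is allowed if and only if, order by order,
\begin{align}
\langle p,A(\ep)\rangle&=\cO(\ep^{J-q})\quad\mbox{for all }p\in P_q\,,\label{mom}\\
A_{\bar k}(\ep)&=(-1)^JA_k(-\ep)\,,\label{refl}
\end{align}
where $\bar k_a=2u_a-k_a$ is the mode obtained by $d\leftrightarrow s$.

To derive this, represent a vector $v$ by the polynomial
$v(z)=\sum_kv_k\prod_az_a^{k_a}$. In our normalization
$U_{a+}=\partial_a\equiv\partial/\partial z_a$. Let $H_j$ be the space of highest
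weight vectors of total U-spin $j$. These are polynomials of degree $J-j$, and
$V_j=U_-^jH_j$. For $v=U_-^jf$ with $f\in H_j$, the term of lowest degree in
$v(1+z)=e^{U_+}v(z)$ is a nonzero multiple of $f$. Since
$\langle p,v\rangle=p(z\partial)v|_{z=1}$, we obtain
\beq\label{dual}
\langle p,v\rangle=0\quad(p\in P_{J-j-1})\,,\qquad
\langle p,v\rangle\propto p_{\rm top}(\partial)f\quad(p\in P_{J-j})\,,
\eeq
where $p_{\rm top}$ is the part of $p$ of degree $J-j$. So $V_j$ embeds in the dual
of $P_{J-j}/P_{J-j-1}$. Because $\sum_jd_j=N\ge\dim P_J$, all these embeddings are
isomorphisms. It follows that $P_J$ contains every function of the mode, that
\beq\label{dim}
\dim P_q/P_{q-1}=d_{J-q}\,,
\eeq
and that $V_0\oplus\dots\oplus V_j$ is the annihilator of $P_{J-j-1}$.
Eq.~(\ref{mom}) therefore says that the component $A^{(j)}$ of $A$ in $V_j$ is
$\cO(\ep^j)$. Eq.~(\ref{refl}) says that it has parity $(-1)^j$ in $\ep$, since a
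rotation by $\pi$ acts on $V_j$ as $(-1)^j$.

Condition (\ref{mom}) is preserved when $A_k$ is multiplied by any factor whose
coefficient of $\ep^s$ lies in $P_s$. Hadron masses are factors of this kind, and so
are smooth functions of the masses, which also respect (\ref{refl}). Phase space
factors may thus be absorbed in $A_k$. Multibody modes are compared at equal values
of angles and of invariant masses rescaled to their kinematic ranges.

We now give the relations of highest order in closed form for the multiplets
$(\frac12,\frac12,\frac n2,\frac n2)$ with any $n\ge2$ and with $h=2$. Here $J=n+1$
and $d_0=2$. Denote the amplitudes with $k_1=1$ by
\beq
a_i=A_{(1,0,i,n-i)}\quad(0\le i\le n)\,,\qquad
c_i=A_{(1,1,i,n-1-i)}\quad(0\le i\le n-1)\,.
\eeq
Let $[a,c]$ be the determinant of two vectors of $\C^2$. Its modulus is an
observable. With $w_i=(-1)^i\binom{n-1}{i}$ define
\beq\label{XY}
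X=\prod_{i=0}^{n-1}\left|\frac{[a_0,a_{i+1}]}{[a_0,c_i]}\right|^{2w_i},\qquad
Y=\prod_{i=0}^{n-1}\left|\frac{[a_n,a_i]}{[a_n,c_i]}\right|^{2w_i},
\eeq
and let $\bar X,\bar Y$ be the same expressions for the modes $\bar k$. We claim that
each of these four quantities equals $1+\cO(\ep^n)$, and that
\beq\label{main}
\ln X-(-1)^n\ln\bar X=\cO(\ep^{n+1})\,,\qquad
\ln Y-(-1)^n\ln\bar Y=\cO(\ep^{n+1})\,.
\eeq

In the symmetry limit the amplitudes are the coefficients of the general singlet,
\beq
(z_4-z_3)^{n-1}\left\{S\,(z_1-z_3)(z_2-z_4)+T\,(z_1-z_4)(z_2-z_3)\right\},
\eeq
with $S,T\in\C^2$. Thus $a_i=-w_iS-w_{i-1}T$ and $c_i=w_i(S+T)$, where
$w_{-1}=w_n=0$. We assume $[S,T]\ne0$. For any $\ep$ define polynomials $f$ and $g$
of degree less than $n$ by
\beq
[a_0,c_i]=-w_i\,g(i)\,,\qquad [a_0,a_{i+1}]=w_i\,\{g(i)+f(i)\}\,.
\eeq
At $\ep=0$ one has $f=0$ and $g=[S,T]$. Apply (\ref{mom}) to $p=k_1k_2k_3^q$ and to
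$p=k_1(k_2+k_3-1)^q$, and take the determinant with $a_0$. The term $[a_0,a_0]$ drops
out, leaving
\beq\label{fg}
\sum_iw_i\,i^q\,g(i)=\cO(\ep^{n-1-q})\,,\qquad
\sum_iw_i\,i^q\,f(i)=\cO(\ep^{n-q})\,.
\eeq
The sum $\sum_iw_i\,i^m$ vanishes for $m<n-1$ and is nonzero for $m=n-1$. So
(\ref{fg}) implies that the coefficient of $\ep^s$ has degree at most $s$ in $g$, and
at most $s-1$ in $f$. The coefficient of $\ep^s$ in $\ln(1+f/g)$ then has degree at
most $s-1$, and its sum with weights $w_i$ vanishes for $s\le n-1$. Therefore
\beq
\ln X=2\,{\rm Re}\sum_iw_i\ln\left(1+\frac{f(i)}{g(i)}\right)=\cO(\ep^n)\,.
\eeq
We gain one more order from the reflection $d\leftrightarrow s$, as is done in
Refs.~\cite{master,GGS,G1}. By (\ref{refl}), $\bar X(\ep)=X(-\ep)$, so the term
$\ep^n$ cancels in (\ref{main}). Exchanging the third and fourth multiplets gives the
statement for $Y$.

Rescaling $a_n$ changes $X$ but not $Y$, and rescaling $a_0$ changes $Y$ but not $X$.
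The two relations (\ref{main}) are thus regular and independent. They exhaust the
number $\nu_J=2$ given by (\ref{nu}).

\begin{table}[t]
\caption{Two charm systems with $n=2$. Each $\Xi_c^+$ or $D^+$ mode is the
$d\leftrightarrow s$ image of the mode to its left.\label{tab:modes}}
\begin{center}
\begin{tabular}{c|cc|cc}\hline\hline
 & $\Lambda_c^+\to$ & $\Xi_c^+\to$ & $D_s^+\to$ & $D^+\to$\\ \hline
$a_0$ & $\Xi^{*0}K^+$ & $\Delta^0\pi^+$ & $\pi^-\pi^+\pi^+$ & $K^-K^+K^+$\\
$a_1$ & $\Sigma^{*0}K^+$ & $\Sigma^{*0}\pi^+$ & $\pi^-K^+\pi^+$ & $K^-K^+\pi^+$\\
$a_2$ & $\Delta^0K^+$ & $\Xi^{*0}\pi^+$ & $\pi^-K^+K^+$ & $K^-\pi^+\pi^+$\\
$c_0$ & $\Sigma^{*0}\pi^+$ & $\Sigma^{*0}K^+$ & $K^-K^+\pi^+$ & $\pi^-K^+\pi^+$\\
$c_1$ & $\Delta^0\pi^+$ & $\Xi^{*0}K^+$ & $K^-K^+K^+$ & $\pi^-\pi^+\pi^+$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Two realizations of $n=2$ are listed in Table~\ref{tab:modes}. In both, the first
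doublet is the decaying hadron, and $k_3=0,1,2$ labels Cabibbo-favored, singly
suppressed and doubly suppressed decays. For the baryons, the two components of $A_k$
are the $P$ and $D$ waves. The decay parameters $(\alpha,\beta,\gamma)$ of a mode
form the unit vector $\vec n_k=A_k^\dagger\vec\sigma A_k/|A_k|^2$, and
\beq
|[A_k,A_l]|^2=\tfrac12|A_k|^2|A_l|^2\,Q(k,l)\,,\qquad
Q(k,l)\equiv1-\vec n_k\cdot\vec n_l\,.
\eeq
In terms of branching fractions ${\cal B}$, Eq.~(\ref{XY}) becomes
\begin{align}
X&=\frac{{\cal B}(a_1)\,{\cal B}(c_1)}{{\cal B}(a_2)\,{\cal B}(c_0)}\;
\frac{Q(a_0,a_1)\,Q(a_0,c_1)}{Q(a_0,a_2)\,Q(a_0,c_0)}\,,\nonumber\\
Y&=\frac{{\cal B}(a_0)\,{\cal B}(c_1)}{4\,{\cal B}(a_1)\,{\cal B}(c_0)}\;
\frac{Q(a_2,a_0)\,Q(a_2,c_1)}{Q(a_2,a_1)\,Q(a_2,c_0)}\,.
\end{align}
The factor 4 comes from the binomial factors of the two $\Sigma^{*0}$ modes.
Lifetimes and the Cabibbo angle cancel. Each ratio equals one up to second order, and
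\beq\label{third}
\frac{X(\Lambda_c^+)}{X(\Xi_c^+)}=1+\cO(\ep^3)\,,\qquad
\frac{Y(\Lambda_c^+)}{Y(\Xi_c^+)}=1+\cO(\ep^3)\,.
\eeq

For the mesons, the two components of $A_k$ are the amplitudes at two points of the
Dalitz plot. In modes containing $K^+\pi^+$ one adds the two assignments of these
particles to the two like-sign positions, which projects the pair on U-spin one. The
arbitrary overall phase of each Dalitz amplitude drops out of (\ref{XY}), and
\beq\label{thirdD}
\frac{X(D_s^+)}{X(D^+)}=1+\cO(\ep^3)\,,\qquad
\frac{Y(D_s^+)}{Y(D^+)}=1+\cO(\ep^3)
\eeq
for every pair of points with $[S,T]\ne0$. Eqs.~(\ref{third}) and (\ref{thirdD}) are
one order more accurate than the sum rule of Ref.~\cite{master} for the same decays.

The case $n=3$ is realized by $b\to c\bar ud,\,c\bar us$, for which the Hamiltonian
is a doublet. Let $F_0,\dots,F_3$ denote $\Delta^-,\Sigma^{*-},\Xi^{*-},\Omega^-$.
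The modes are
\beq\label{Bmodes}
a_i:\ \bar B_s^0\to D^0F_i\bar F_i\,,\qquad c_i:\ \bar B_s^0\to D^0F_i\bar F_{i+1}\,,
\eeq
and their $d\leftrightarrow s$ images in $\bar B^0$ decay. All fourteen are
kinematically open. Decays of this type also serve as an example in
Ref.~\cite{FlaSR}. Take any two helicity amplitudes with $[S,T]\neq0$ as the
components of $A_k$, and write $G(e)=|[a_0,e]|^2$. Then
\beq\label{fourth}
X=\frac{G(a_1)\,G(a_3)\,G(c_1)^2}{G(a_2)^2\,G(c_0)\,G(c_2)}\,,\qquad
X(\bar B_s^0)\,X(\bar B^0)=1+\cO(\ep^4)\,,
\eeq
and similarly for $Y$. This has the same order as (\ref{DR}), but it is regular. A
change of one percent in $|a_1|^2$ alone changes the product by one percent.

We turn to the proof of the theorem. It rests on the following fact, which is
established further below.

\medskip\noindent
{\bf Lemma.} {\it Let one multiplet be a doublet. If $p\in P_j$ and $(pv)^{(j)}=0$ for
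all $v\in V_0$, then $p\in P_{j-1}$.}
\medskip

For (i) we construct a phase convention that is compatible with (\ref{mom}). Choose a
complement $L_j$ of $P_{j-1}$ in $P_j$. For $A$ near the symmetric point define
\beq
E_j=\{(ip\,A^{(0)})^{(j)}:\ p\in L_j\}\subset V_j\otimes\C^h\,.
\eeq
When $2h\ge d_0$, the real and imaginary parts of the $h$ components of $A^{(0)}$
span $V_0$. By the lemma the map from $L_j$ to $E_j$ is injective, and by (\ref{dim})
$E_j$ has real dimension $d_{J-j}$. We impose the $N-1$ conditions
\beq\label{gauge}
A^{(j)}\perp E_j\,,\qquad j=1,\dots,J\,,
\eeq
with respect to the real part of the scalar product.

Consider rephasings $\theta=\theta_1+\dots+\theta_J$ with $\theta_l\in L_l$. At a
symmetric point the derivative of the $j$th condition with respect to $\theta_l$
vanishes for $l<j$, because $P_lV_0\subset V_0\oplus\dots\oplus V_l$. For $l=j$ it is
the Gram matrix of a basis of $E_j$. The Jacobian is therefore block triangular and
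invertible. Each nearby $A$ has a unique small $\theta$ for which
$\hat A=e^{i\theta}A$ obeys (\ref{gauge}). A common phase of all modes does not
affect (\ref{gauge}), and we fix it by making one nonzero component of
$\hat A^{(0)}$ positive. Now $\hat A$ is a smooth function of the observables and
determines them. Our coordinates are the $2hd_0-1$ real components of $\hat A^{(0)}$,
and the $\nu_j$ components of each $\hat A^{(j)}$ in a frame of $E_j^\perp$ that
depends smoothly on $\hat A^{(0)}$.

Next we show that $\hat A^{(j)}=\cO(\ep^j)$ for every allowed family. Try
\beq
\theta=\ep\,\tau_1+\ep^2\tau_2+\dots+\ep^J\tau_J\,,\qquad \tau_l\in L_l\,.
\eeq
The coefficient of $\ep^s$ in $e^{i\theta}$ lies in $P_s$, so $e^{i\theta}A(\ep)$
obeys (\ref{mom}) for every $\tau$. The $j$th condition in (\ref{gauge}), divided by
$\ep^j$, is thus a smooth equation in $\ep$ and $\tau$. At $\ep=0$ it sets the Gram
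matrix times $\tau_j$ equal to a function of $\tau_1,\dots,\tau_{j-1}$ and of the
Taylor coefficients of $A$. This triangular system has a solution, with an invertible
Jacobian. By the implicit function theorem the solution extends to a smooth
$\tau(\ep)$. The resulting $\theta$ tends to zero with $\ep$, so it is the unique one
found above. Hence $\hat A(\ep)$ obeys (\ref{mom}), and a coordinate of weight $j$ is
$\cO(\ep^j)$.

By Taylor's theorem, an observable with no monomial of weight below $s$ is then a
relation of order $s$. Conversely, for arbitrary values of the coordinates the family
$\sum_j\ep^j\hat A^{(j)}$ is allowed and already obeys (\ref{gauge}). Along this
family a monomial of weight $m$ is exactly proportional to $\ep^m$. In a relation of
order $s$ the terms of each weight $m<s$ must therefore vanish identically. This
proves (i).

For (ii), let $F$ be a relation of order $s$. The families $A(0)+\ep^jB$ with
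$B\in V_j\otimes\C^h$ show that the gradient of $F$ vanishes along
$V_j\otimes\C^h$ for $1\le j<s$. The same holds for $j=0$, since $F$ vanishes at
symmetric points. So the gradient is zero if $s>J$. If $s=J$, the derivative along
$B$ depends only on $\sum_kB_k\in\C^h$. It vanishes for $B_k=i\theta_kA_k(0)$, because
$F$ is an observable. For $2h\le d_0$ the sums $\sum_ki\theta_kA_k(0)$ fill $\C^h$,
and the gradient is again zero. For $2h>d_0$, part (i) gives $\nu_J=2h-d_0>0$.

For (iii), suppose that $\sum_kA_k^\dagger W_kA_k$ has order $J$, with constant
Hermitian matrices $W_k$ that are not all zero. This is a polynomial identity in the
Taylor coefficients of $A$, so it holds at all symmetric points. Choose $\xi\in\C^h$
with $\xi^\dagger W_k\xi\ne0$ for some $k$, and take all amplitudes proportional to
$\xi$. We obtain a nonzero linear rate relation of order $J$ with $h=1$. No mode
vanishes on all of $V_0$, as one sees by applying the lemma to its indicator function
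for $j=J,\dots,0$. The relation is therefore regular at a generic point. For
$d_0\ge2$ this contradicts (ii).

It remains to prove the lemma. It follows from
\beq\label{gen}
H_j=\sum_a\partial_aH_{j-1}\,,\qquad j=1,\dots,J\,.
\eeq
Indeed, let $p$ be as in the lemma and let $p'$ be homogeneous of degree $J-j$. For
$v\in V_0=H_0$, Eq.~(\ref{dual}) gives
$0=\langle p',pv\rangle=p_{\rm top}(\partial)\,p'(\partial)v$, with $p_{\rm top}$ now
of degree $j$. By (\ref{gen}) the vectors $p'(\partial)v$ span $H_{J-j}$. So $p$
annihilates $V_{J-j}$, which is the dual of $P_j/P_{j-1}$, and $p\in P_{j-1}$.

In algebraic language (\ref{gen}) says that the ring
$\mathbb{R}[t_a]/(t_a^{2u_a+1},\sum_at_a)$ is level. When one of the exponents is two
this is a result of Dannetun~\cite{Dan}. For completeness we give a proof that uses
only angular momentum algebra.

Take first any product of multiplets and any $j\ge\frac32$. Let $K$ be the orthogonal
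complement of $\sum_a\partial_aH_{j-1}$ in $H_j$. The projection of $U_{a3}$ on $H_j$
is the symmetric operator $D_a=U_{a3}+U_-\partial_a/(2j+2)$. With $D_a$ defined in
the same way on $H_{j-1}$, the commutation relations give
\beq
\partial_bD_a=D_a\partial_b+\frac1j\,D_b\partial_a-\delta_{ab}\,\partial_a
\qquad\mbox{on }H_{j-1}\,.
\eeq
For $j>1$ these equations can be solved for $D_a\partial_b$. So $D_a$ preserves
$\sum_b\partial_bH_{j-1}$, and hence $K$. For $\psi\in K$ the vector $U_{a-}\psi$ has
no component of U-spin $j-1$. Its other two components are found by applying $U_+$:
\beq
U_{a-}\psi=\frac1j\,U_-D_a\psi-\frac\kappa2\,U_-^2\partial_a\psi\,,\qquad
\kappa=\frac1{(j+1)(2j+1)}\,.
\eeq
Define $M_{ab}$ on $K$ by $(\psi,M_{ab}\phi)=(\partial_a\psi,\partial_b\phi)$. Taking
matrix elements of $[U_{a3},U_{b3}]=0$ and $[U_{a+},U_{b-}]=2\delta_{ab}U_{a3}$ in
$K$ gives
\beq\label{comm}
[D_a,D_b]+\frac{M_{ab}-M_{ba}}{2j+2}=0\,,\qquad
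\frac2j\,D_aD_b+\kappa M_{ab}-M_{ba}=2\delta_{ab}D_a\,.
\eeq
The first equation and the antisymmetric part of the second are independent, since
$(1+\kappa)j(j+1)>1$. Therefore the $D_a$ commute on $K$.

If $K\ne0$, let $\psi$ be a common real unit eigenvector, with eigenvalues
$\lambda_a$ obeying $\sum_a\lambda_a=j$. By (\ref{comm}),
\beq\label{gram}
(1-\kappa)\,(\partial_a\psi,\partial_b\psi)=\frac2j\,\lambda_a\lambda_b-2\delta_{ab}\lambda_a\,.
\eeq
This matrix is positive semidefinite. If two of the $\lambda_a$ were positive, it
would be negative on a vector supported on these two indices and orthogonal to
$\lambda$. So exactly one, say $\lambda_b$, is positive. Inserting (\ref{gram}) in
the Casimir relation
\beq
u_a(u_a+1)=\frac{2j+3}{2j+2}\,\|\partial_a\psi\|^2+\lambda_a^2+\lambda_a
\eeq
gives $\mu_a(\mu_a-1)=u_a(u_a+1)$ for $\mu_a=(j+1)\lambda_a/j$. Thus $\mu_b=u_b+1$,
and $\mu_a=-u_a$ for $a\ne b$. Summing over $a$ we find $j=u_b-\sum_{a\ne b}u_a$.
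When a singlet exists the right-hand side is not positive. Hence $K=0$, which proves
(\ref{gen}) for $j\ge2$.

For $j=1$ let the first multiplet be a doublet, and let primes refer to the product
of the others. There $u_b-\sum_{a\ne 1,b}u_a\le\frac12$, so the preceding argument
gives $H'_{3/2}=\sum_{a>1}\partial_aH'_{1/2}$. Each $g\in H'_{1/2}$ defines a singlet
$\tilde g=z_1g-U'_-g$ with $\partial_1\tilde g=g$. For $f\in H_1$ we have
$\partial_1f\in H'_{3/2}$, so $\partial_1f=\sum_{a>1}\partial_ag_a$ with
$g_a\in H'_{1/2}$. Then $f-\sum_{a>1}\partial_a\tilde g_a$ does not depend on $z_1$.
It lies in $H'_{1/2}\subset\partial_1H_0$, and the proof is complete.

We add a few remarks on the scope of these results. They fix the power of $\ep$ in a
correction, not its coefficient. The coefficient can be large near a threshold or a
narrow resonance, or when $[S,T]$ is small. The last case may occur for the baryons
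of Table~\ref{tab:modes}, where $T$ is the amplitude for
$\Xi_c^+\to\Xi^{*0}\pi^+$. This amplitude is suppressed by the K\"orner-Pati-Woo
argument~\cite{KPW}, whose accuracy is under discussion~\cite{WLY}. We have not
compared the new relations with data. Eq.~(\ref{thirdD}) appears the most accessible,
although the phase differences within a Dalitz plot that it requires come from
amplitude fits. Eq.~(\ref{fourth}) is well beyond present measurements. The theorem
does not cover hadrons such as $\pi^0$ and $\eta$, which mix different U-spins, and
for $2h<d_0$ it does not count the relations of order below $J$.

In conclusion, the fourth order relation for $D^0\to V^+P^-$ is built from first and
second order relations, and no regular relation in these decays goes beyond second
order. In larger systems nonlinear relations do give more than linear ones. For
$2h\ge d_0$ we have classified all of them, and we have shown that they reach the
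order of the best amplitude sum rule exactly when $2h>d_0$. The closed forms
(\ref{main}) reach this order with two interfering amplitudes per mode. They provide
Standard Model predictions at third order in charm decays and at fourth order in $B$
decays.

\end{document}
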